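\documentclass[12pt,reqno,letterpaper]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.05in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\ee}{\mathrm e}
\newcommand{\be}{\beta}
\newcommand{\al}{\alpha}
\newcommand{\cE}{\mathcal E}
\newcommand{\Var}{\operatorname{Var}}

\title[A short proof of the Coulomb gas spectral gap]
{A short proof of the uniform spectral gap\\ for mean-field Coulomb gases}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short, self-contained proof of the theorem of Becker and Menegaki
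that the quadratically confined mean-field Coulomb gas in dimension \(d\ge3\)
has a spectral gap independent of the number of particles. The one-site
Poincar\'e inequality is obtained by joining two Gaussian points by an arc.
It is passed to the whole system by squaring the generator of a resampling
dynamics. No compactness argument or Dobrushin criterion is needed. The proof
also makes no use of the weak-coupling assumption: any finite bound on the
effective interaction strength suffices.
\end{abstract}

\maketitle

\section{Introduction and main result}

\subsection{The model}
Let \(d\ge3\), \(N\ge2\), \(\chi\ge0\), \(\be_N>0\), and let
\(K(x)=|x|^{2-d}\) be the Coulomb kernel. The motion of \(N\) equal charges
in a quadratic trap at inverse temperature \(\be_N/N\) is described by the
Langevin equations
\[
 \dd X_i=-\Bigl(2X_i+\frac{\chi}{N}\sum_{j\ne i}\nabla K(X_i-X_j)\Bigr)\dd t
 +\sqrt{\frac{2N}{\be_N}}\dd W_i,\qquad 1\le i\le N,
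\]
driven by independent Brownian motions. We only work with their reversible
law
\[
 P_{N,\be_N}^{d}(\mathrm dx)\propto
 \exp\Bigl[-\frac{\be_N}{N}\sum_{i}|x_i|^2
 -\frac{\be_N\chi}{N^2}\sum_{i<j}K(x_i-x_j)\Bigr]\dd x
\]
and with the closure of the form
\[
 \cE_N(f,f)=\frac{\al_N}{\be_N}\int|\nabla f|^2\dd P_{N,\be_N}^{d},
 \qquad f\in C_c^\infty((\R^d)^N).
\]
The parameter \(\al_N>0\) fixes the unit of time, and equals \(N\) for the
equations above. The spectral gap \(\lambda_N^d(\be_N)\) is the infimum of
\(\cE_N(f,f)/\Var_{P_{N,\be_N}^d}(f)\) over all nonconstant \(f\) in the
domain of the closed form. No permutation symmetry is required of \(f\).
Following Becker and Menegaki \cite{BM}, we measure the interaction by
\[
 \Theta_N=\frac{N-1}{N}\,\chi\Bigl(\frac{\be_N}{N}\Bigr)^{d/2}.
\]

\begin{theorem}\label{thm:main}
Let \(d\ge3\) and \(0<\Theta<\infty\). There is \(c_{d,\Theta}>0\), depending
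only on \(d\) and \(\Theta\), such that
\begin{equation}\label{eq:gap}
 c_{d,\Theta}\,\frac{\al_N}{N}\le\lambda_N^d(\be_N)\le2\,\frac{\al_N}{N}
\end{equation}
for all \(N\ge2\), \(\chi\ge0\) and \(\al_N,\be_N>0\) with
\(\Theta_N\le\Theta\). The lower bound says that, on the form domain,
\[
 \Var_{P_{N,\be_N}^d}(f)\le\frac1{c_{d,\Theta}}\,\frac N{\be_N}
 \int|\nabla f|^2\dd P_{N,\be_N}^d .
\]
\end{theorem}

\begin{remark}
Theorem~1.1 of \cite{BM} gives \eqref{eq:gap} with a constant independent of
\(N\) when \(\limsup_N\Theta_N<\varepsilon_d\), for some small
\(\varepsilon_d>0\). It gives a constant depending only on \(d\) and
\(\bar\Theta\) when \(\sup_N\Theta_N\le\bar\Theta<\varepsilon_d\). A
nonnegative sequence with finite upper limit is bounded, so
Theorem~\ref{thm:main} contains both assertions, for any value of
\(\varepsilon_d\).
\end{remark}

\subsection{Strategy}
After a dilation, the law of one particle given the others is
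\(\nu\propto\ee^{-U}\gamma\). Here \(\gamma\) is a fixed Gaussian and \(U\) is
the potential of point charges of total mass at most \(\Theta\). As in
\cite{BM}, we prove a Poincar\'e inequality for \(\nu\), and then bound the
variance of the gas by the sum of its conditional variances. We replace the
three main arguments of \cite{BM} by direct computations.

For the one-site inequality, we integrate \(\nabla f\) along an arc joining
two independent Gaussian points. This works whenever \(U\) is not too large
on the arc. The other arcs are rare because \(\nabla U\in L^1(\gamma)\), and
the Sobolev inequality absorbs their contribution. In \cite{BM} this step is
a proof by contradiction, through the limit of a sequence of singular Witten
Laplacians.

For large \(N\), we take the generator \(A\) of a dynamics that resamples one
particle at a time, and prove \(A^2\ge cA\) by expanding the square. This
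takes the place of both the moving-pole estimate of \cite{BM} and the
tensorization theorem of Wu \cite{Wu} quoted there.

For bounded \(N\), we resample each particle once and apply Jensen's
inequality. In \cite{BM} this case rests on a compact-resolvent theorem,
proved by analysing clusters of colliding and escaping particles.

Beyond elementary analysis, we use only the spectral theorem for a bounded
self-adjoint operator and the Sobolev inequality
\begin{equation}\label{eq:sobolev}
 \|g\|_{2d/(d-2)}^2\le S_d\|\nabla g\|_2^2,\qquad g\in H^1(\R^d).
\end{equation}

\subsection{Earlier work}
The closest work is \cite{BM}. From it we keep the dilation, the reduction to
one site, and the test function for the upper bound. Our
Lemma~\ref{lem:small} is a variant of its tightness estimate, which also
combines the ground-state identity with \eqref{eq:sobolev} on the set where
the field is large.

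On the torus, Guillin, Liu, Nectoux and Wu \cite{GLNW} obtain explicit
constants at weak coupling from the ground-state transform and Dobrushin
coefficients. They also note that the Gibbs weight is smooth across the
poles. In the plane, Rosenzweig \cite{Ros} proves a uniform logarithmic
Sobolev inequality at every mean-field temperature, using complex analysis
and strong \(A_\infty\) weights. In \cite[Section~1.4]{Ros} he announces
joint work with Delgadino and Gvalani that removes the weak-coupling
condition for \(d\ge3\). We have not seen that argument, and claim no
priority for this extension of the statement.

Our tools have well-known sources. The Gaussian arc is the interpolation of
Maurey and Pisier \cite{Pisier}. The absorption step follows the principle of
R\"ockner and Wang \cite{RW} that a weak and a defective Poincar\'e inequality
combine to give a gap. Inequality \eqref{eq:bochner} below is an instance of
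the Bochner-type identity of Boudou, Caputo, Dai Pra and Posta \cite{BCDP};
see also Kondratiev and Lytvynov \cite{KL}. Kondratiev, Kuna and Ohlerich
\cite{KKO} used such an identity for birth-and-death dynamics with a pair
potential \(\phi\) for which \(1-\ee^{-\phi}\) is positive definite. For
smooth mean-field diffusions, Wang \cite{Wang}, building on \cite{GLWZ}, used
positive definiteness to control the off-diagonal terms in Bochner's formula.
Section~\ref{sec:tensor} combines these two uses of positivity. Everything we
need from these works is proved below.

\subsection{Notation}
We fix \(d\) and \(\Theta\), write \(\nu(f)=\int f\dd\nu\), and put
\(\gamma(\mathrm dx)=\pi^{-d/2}\ee^{-|x|^2}\dd x\). The norms \(\|\cdot\|_p\)
and the volume \(|\cdot|\) refer to Lebesgue measure. The space
\(C_b^\infty\) consists of the smooth functions that are bounded together
with all their derivatives. For \(\phi\ge0\) on \(\R^d\), let
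\[
 \|\phi\|_*=\sup_{y\in\R^d}\int\phi(x-y)\,\gamma(\mathrm dx).
\]

\subsection{Organisation}
The one-site inequality is in Section~\ref{sec:onesite}, and tensorization
for large \(N\) is in Section~\ref{sec:tensor}. Section~\ref{sec:many} deals
with bounded \(N\) and deduces Theorem~\ref{thm:main}.

\section{Uniform one-site estimate}\label{sec:onesite}

Let \(\rho=\sum_\ell a_\ell\delta_{y_\ell}\) be a finite, possibly empty, sum
with \(a_\ell>0\) and \(\sum_\ell a_\ell\le\Theta\). The poles \(y_\ell\) are
arbitrary and may coincide. Set
\[
 U=K*\rho,\qquad Z=\gamma(\ee^{-U}),\qquad \nu=Z^{-1}\ee^{-U}\gamma .
\]

\subsection{Moment bounds}
The two constants
\[
 M=\bigl\|K+|\nabla K|\bigr\|_*,\qquad m=\ee^{-M\Theta}
\]
are used throughout the paper.

\begin{lemma}\label{lem:moment}
We have \(M<\infty\), \(\gamma(U+|\nabla U|)\le M\Theta\) and
\(m\le Z\le1\). Moreover, there is \(C_d<\infty\) such that
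\(|\{|\nabla U|\ge R\}|\le C_d\Theta/R\) for \(R\ge2d\Theta\).
\end{lemma}

\begin{proof}
Since \(|\nabla K|=(d-2)|x|^{1-d}\), the function
\(G=(K+|\nabla K|)\mathbf1_{\{|x|<1\}}\) is integrable, and
\(K+|\nabla K|\le d+G\). Hence \(M\le d+\|G\|_1\). Summing over the poles
gives the second claim, and Jensen's inequality gives
\(1\ge Z\ge\ee^{-\gamma(U)}\ge m\). Finally, \(|\nabla U|\ge R\ge2d\Theta\)
forces \(G*\rho\ge R/2\). Markov's inequality then gives the last claim with
\(C_d=2\|G\|_1\).
\end{proof}

\subsection{Gaussian arcs and one-site spectral gap}
We first show that a function of moderate energy cannot concentrate on a set
of small Gaussian measure.

\begin{lemma}\label{lem:small}
For every \(\varepsilon>0\) there is
\(\delta=\delta(d,\Theta,\varepsilon)>0\) such that
\[
 \nu(pf^2)\le\varepsilon\bigl[\nu(|\nabla f|^2)+d\cdot\nu(f^2)\bigr]
\]
for all \(f\in C_b^\infty(\R^d)\) and all measurable \(p:\R^d\to[0,1]\) with
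\(\gamma(p)\le\delta\).
\end{lemma}

\begin{proof}
Let \(H=|x|^2+U\) and \(\psi=(\pi^{d/2}Z)^{-1/2}\ee^{-H/2}\), so that
\(\nu=\psi^2\dd x\). Put \(g=f\psi\). At a pole, \(\psi\) vanishes faster
than any power of the distance, while each derivative of \(H\) blows up at
most like a power. Thus \(g\) and \(g\nabla H\), extended by zero at the
poles, are Schwartz functions. In particular
\(\operatorname{div}(g^2\nabla H)\) has integral zero. Since \(\Delta H=2d\)
off the poles, this reads \(\int g\nabla g\cdot\nabla H\dd x=-d\|g\|_2^2\).
Squaring \(\psi\nabla f=\nabla g+\frac12g\nabla H\) therefore gives
\begin{equation}\label{eq:ground}
 Q:=\nu(|\nabla f|^2)+d\cdot\nu(f^2)
 =\|\nabla g\|_2^2+\tfrac14\|g\nabla H\|_2^2 .
\end{equation}

Let \(R\ge2d\Theta\) and \(q=p\mathbf1_{\{|\nabla H|\le R\}}\), so that
\(p\le R^{-2}|\nabla H|^2+q\). If \(|\nabla H|=|2x+\nabla U|\le R\), then
\(|x|\le R\) or \(|\nabla U|\ge R\). By Lemma~\ref{lem:moment},
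\[
 \int q^{d/2}\dd x\le\int q\dd x
 \le\pi^{d/2}\ee^{R^2}\delta+\frac{C_d\Theta}{R}.
\]
H\"older's inequality, \eqref{eq:sobolev} and \eqref{eq:ground} now yield
\[
 \nu(pf^2)\le\frac{\|g\nabla H\|_2^2}{R^2}+\|q\|_{d/2}\|g\|_{2d/(d-2)}^2
 \le\Bigl[\frac4{R^2}
 +S_d\Bigl(\pi^{d/2}\ee^{R^2}\delta+\frac{C_d\Theta}{R}\Bigr)^{2/d}\Bigr]Q .
\]
Choose first \(R\) large and then \(\delta\) small.
\end{proof}

\begin{theorem}\label{thm:onesite}
There is \(C_1=C_1(d,\Theta)<\infty\) such that
\(\Var_\nu(f)\le C_1\,\nu(|\nabla f|^2)\) for all \(f\in C_b^\infty(\R^d)\).
\end{theorem}

\begin{proof}
We may assume \(\nu(f)=0\). Let \(X,Y\) be independent with law \(\gamma\),
and put
\[
 X_t=X\cos t+Y\sin t,\qquad U^*=\max_{0\le t\le\pi/2}U(X_t).
\]
The variable \(U^*\) is symmetric in \((X,Y)\). Almost surely the arc misses
the poles: it lies in \(\operatorname{span}(X,Y)\setminus\{0\}\), which
contains a given point with probability zero because \(d\ge3\).

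By rotation invariance, \((X_t,\dot X_t)\) has law \(\gamma\otimes\gamma\)
for every \(t\). Also \(\E|v\cdot Y|=|v|/\sqrt\pi\) and
\(\E(v\cdot Y)^2=|v|^2/2\) for \(v\in\R^d\). Integrating \(\nabla U\) along
the arc gives
\begin{equation}\label{eq:arcU}
 \E U^*\le\E U(X)+\int_0^{\pi/2}\E|\nabla U(X_t)\cdot\dot X_t|\dd t
 =\gamma(U)+\frac{\sqrt\pi}{2}\gamma(|\nabla U|)\le M\Theta .
\end{equation}
Let \(D=(f(X)-f(Y))^2\). Integrating \(\nabla f\) along the arc and using
Cauchy--Schwarz gives
\begin{equation}\label{eq:arcf}
 \E\bigl[D\ee^{-U^*}\bigr]
 \le\frac\pi2\int_0^{\pi/2}
 \E\bigl[(\nabla f(X_t)\cdot\dot X_t)^2\ee^{-U(X_t)}\bigr]\dd t
 =\frac{\pi^2}{8}Z\,\nu(|\nabla f|^2).
\end{equation}

Fix \(L>0\). Distinguishing the cases \(U^*\le L\) and \(U^*>L\), and using
\(U\ge0\), we have
\[
 D\ee^{-U(X)-U(Y)}\le\ee^{L}D\ee^{-U^*}
 +2\bigl(f(X)^2\ee^{-U(X)}+f(Y)^2\ee^{-U(Y)}\bigr)\mathbf1_{\{U^*>L\}} .
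\]
The left side has expectation \(2Z^2\nu(f^2)\). Take expectations and divide
by \(2Z\). By \eqref{eq:arcf}, the symmetry of \(U^*\), and the bounds
\(Z\ge m\) and \(\pi^2<16\),
\[
 m\,\nu(f^2)\le\ee^L\nu(|\nabla f|^2)+2\nu(pf^2),
 \qquad p(x):=\mathbb P(U^*>L\mid X=x).
\]
By \eqref{eq:arcU}, \(\gamma(p)\le M\Theta/L\). Take \(\delta\) from
Lemma~\ref{lem:small} with \(\varepsilon=m/(4d)\), and set
\(L=M\Theta/\delta\). Then
\(2\nu(pf^2)\le\nu(|\nabla f|^2)+\frac m2\nu(f^2)\), which proves the theorem
with \(C_1=2(\ee^L+1)/m\).
\end{proof}

\section{Resampling one particle and tensorization}\label{sec:tensor}

Let \(b\ge0\) satisfy \((N-1)b\le\Theta\), and let \(w=\ee^{-bK}\), with
\(w\equiv1\) if \(b=0\). Consider the probability measure
\begin{equation}\label{eq:mu}
 \mu(\mathrm dx)\propto\prod_{k<l}w(x_k-x_l)\,\gamma^{\otimes N}(\mathrm dx).
\end{equation}
The law of \(x_i\) given the other coordinates is
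\[
 \mu_i(\mathrm dz\mid x)=\frac{w_i(x,z)}{Z_i(x)}\,\gamma(\mathrm dz),
 \qquad w_i(x,z)=\prod_{k\ne i}w(z-x_k),
\]
where the normalization \(Z_i(x)\) does not depend on \(x_i\). For every
\(x\) this is one of the measures \(\nu\) of Section~\ref{sec:onesite}, so
\(m\le Z_i\le1\).

Write \(x^{i\to z}\) for \(x\) with \(z\) in place of \(x_i\). Let
\(\Pi_if(x)\) and \(\Var_if(x)\) be the mean and the variance of
\(z\mapsto f(x^{i\to z})\) under \(\mu_i(\cdot\mid x)\). Then \(\Pi_i\) is an
orthogonal projection for the inner product \(\langle\cdot,\cdot\rangle\) of
\(L^2(\mu)\), and \(\langle f,(1-\Pi_i)f\rangle=\mu(\Var_if)\).

\begin{proposition}\label{prop:tensor}
Suppose that \(\kappa:=M\bigl(b+\Theta b^{1/(d-2)}\bigr)\le m/4\). Then
\[
 \Var_\mu(f)\le\frac2m\sum_{i=1}^N\mu(\Var_if),\qquad f\in L^2(\mu).
\]
\end{proposition}

\begin{proof}
Put \(A_i=Z_i(1-\Pi_i)\) and \(A=\sum_iA_i\). Multiplication by \(Z_i\)
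commutes with \(\Pi_i\), so \(A_i\) is self-adjoint and
\begin{equation}\label{eq:diag}
 m(1-\Pi_i)\le A_i\le1-\Pi_i,\qquad A_i^2\ge mA_i .
\end{equation}
We shall prove \(A^2\ge\frac m2A\). By density it suffices to test this on a
bounded function \(f\). Set
\[
 u_i(x,z)=w_i(x,z)\bigl(f(x)-f(x^{i\to z})\bigr).
\]
With \(\gamma\) acting on the variable \(z\), we have \(A_if=\gamma(u_i)\).
Since \(w_i^2\le w_i\),
\begin{equation}\label{eq:u}
 \mu\bigl(\gamma(u_i^2)\bigr)\le2\mu(Z_i\Var_if)=2\langle f,A_if\rangle .
\end{equation}
For an even kernel \(\phi\ge0\), define
\(B_\phi(u,v)=\iint\phi(z-z')u(z)v(z')\,\gamma(\mathrm dz)\gamma(\mathrm dz')\).
The inequality \(2|u(z)v(z')|\le u(z)^2+v(z')^2\) gives
\begin{equation}\label{eq:schur}
 |B_\phi(u,v)|\le\tfrac12\|\phi\|_*\bigl(\gamma(u^2)+\gamma(v^2)\bigr).
\end{equation}

\emph{Step 1: two commuting swaps.}
Fix \(i\ne j\) and consider the finite measure
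\[
 \Lambda=w_i(x,z)\,w_j(x,z')\,w(z-z')\,
 \mu(\mathrm dx)\gamma(\mathrm dz)\gamma(\mathrm dz').
\]
In its density with respect to \(\gamma^{\otimes(N+2)}\), each of the points
\(x_i,z,x_j,z'\) interacts once with every \(x_k\), \(k\ne i,j\). Among
themselves these four points contribute
\[
 w(x_i-x_j)\,w(z-x_j)\,w(x_i-z')\,w(z-z').
\]
So \(\Lambda\) is invariant under the swap \(\sigma\) of \(x_i\) with \(z\),
and under the swap \(\tau\) of \(x_j\) with \(z'\). On \(L^2(\Lambda)\), the
operators \(\frac12(1-\sigma)\) and \(\frac12(1-\tau)\) are then commuting
orthogonal projections, and their product is nonnegative. Therefore
\[
 \mu\bigl(B_w(u_i,u_j)\bigr)
 =\int(f-f\circ\sigma)(f-f\circ\tau)\dd\Lambda\ge0 .
\]
Since \(A_if\,A_jf=B_1(u_i,u_j)\), it follows that
\begin{equation}\label{eq:bochner}
 \langle A_if,A_jf\rangle\ge\mu\bigl(B_{1-w}(u_i,u_j)\bigr),\qquad i\ne j .
\end{equation}

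\emph{Step 2: the kernel \(1-w\) is almost positive definite.}
Write \(1-w=bK-r\), and let \(s=\frac{d-1}{d-2}\in(1,2]\). For \(t\ge0\) we
have \(0\le\ee^{-t}-1+t\le\min(t,t^2)\le t^s\). Hence
\[
 0\le r\le b^sK^s=b^s|x|^{1-d},\qquad \|r\|_*\le Mb^s .
\]
Moreover \(B_K(u,u)\ge0\) for bounded \(u\). Indeed, \(K(x)\) is a positive
multiple of \(\int_0^\infty t^{d/2-2}\ee^{-t|x|^2}\dd t\), and Gaussians have
positive Fourier transform. We apply this to \(u=\sum_iu_i\) and then use
\eqref{eq:schur}. For every \(x\), this gives
\begin{align*}
 \sum_{i\ne j}B_{1-w}(u_i,u_j)
 &\ge-b\sum_iB_K(u_i,u_i)-\sum_{i\ne j}B_r(u_i,u_j)\\
 &\ge-M\bigl(b+(N-1)b^s\bigr)\sum_i\gamma(u_i^2)
 \ge-\kappa\sum_i\gamma(u_i^2).
\end{align*}

\emph{Step 3: the gap of \(A\).}
Combining the last bound with \eqref{eq:diag}, \eqref{eq:u} and
\eqref{eq:bochner}, we obtain
\[
 \langle Af,Af\rangle
 =\sum_i\langle f,A_i^2f\rangle+\sum_{i\ne j}\langle A_if,A_jf\rangle
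 \ge(m-2\kappa)\langle f,Af\rangle\ge\frac m2\langle f,Af\rangle .
\]
The spectrum of the bounded nonnegative operator \(A\) thus lies in
\(\{0\}\cup[m/2,\infty)\). If \(Af=0\), then \(f=\Pi_if\) for all \(i\) by
\eqref{eq:diag}. Up to null sets, \(f\) then depends on none of the
coordinates. As \(\mu\) is equivalent to a product measure, \(f\) is
constant. The spectral theorem and \eqref{eq:diag} now give
\[
 \frac m2\Var_\mu(f)\le\langle f,Af\rangle\le\sum_i\mu(\Var_if),
 \qquad f\in L^2(\mu).\qedhere
\]
\end{proof}

\section{Many-particle proof}\label{sec:many}

Since \(b\le\Theta/(N-1)\), Proposition~\ref{prop:tensor} applies as soon as
\(N\ge N_0\), for some \(N_0=N_0(d,\Theta)\). Below \(N_0\), a crude bound is
enough.

\begin{lemma}\label{lem:sweep}
For every \(N\ge2\) and every bounded measurable \(f\), the measure
\eqref{eq:mu} satisfies
\[
 \Var_\mu(f)\le4Nm^{-2N}\sum_{i=1}^N\mu(\Var_if).
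\]
\end{lemma}

\begin{proof}
Let \(X^0\) have law \(\mu\). For \(i=1,\dots,N\), obtain \(X^i\) from
\(X^{i-1}\) by redrawing coordinate \(i\) from \(\mu_i(\cdot\mid X^{i-1})\).
Each \(X^i\) has law \(\mu\), so
\begin{equation}\label{eq:sweep}
 \E\bigl(f(X^N)-f(X^0)\bigr)^2
 \le N\sum_i\E\bigl(f(X^i)-f(X^{i-1})\bigr)^2=2N\sum_i\mu(\Var_if).
\end{equation}
Because \(Z_i\le1\), the law of \(X^N\) given \(X^0=x\) is at least
\(\ee^{-V(x,z)}\gamma^{\otimes N}(\mathrm dz)\), where
\[
 V(x,z)=b\sum_i\Bigl(\sum_{k<i}K(z_i-z_k)+\sum_{k>i}K(z_i-x_k)\Bigr)\ge0 .
\]
For every \(x\) we have \(\int V(x,z)\,\gamma^{\otimes N}(\mathrm dz)\le NM\Theta\).
Jensen's inequality gives
\(\int\ee^{-V(x,z)-V(x',z)}\gamma^{\otimes N}(\mathrm dz)\ge m^{2N}\) for all
\(x,x'\). Consequently
\begin{multline*}
 m^{2N}\bigl(f(x)-f(x')\bigr)^2\\
 \le2\int\Bigl[\bigl(f(x)-f(z)\bigr)^2\ee^{-V(x,z)}
 +\bigl(f(x')-f(z)\bigr)^2\ee^{-V(x',z)}\Bigr]\gamma^{\otimes N}(\mathrm dz).
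\end{multline*}
Integration against \(\mu\otimes\mu\) yields
\(2m^{2N}\Var_\mu(f)\le4\,\E(f(X^N)-f(X^0))^2\), and \eqref{eq:sweep}
finishes the proof.
\end{proof}

\subsection{End of the proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The dilation \(x\mapsto\sqrt{\be_N/N}\,x\) maps \(P_{N,\be_N}^d\) to the
measure \eqref{eq:mu} with
\[
 b=\frac\chi N\Bigl(\frac{\be_N}N\Bigr)^{d/2}=\frac{\Theta_N}{N-1},
\]
and it maps \(\cE_N\) to the form \(\frac{\al_N}{N}\mu(|\nabla f|^2)\). We
must therefore show that the gap of the form \(\mu(|\nabla f|^2)\) lies
between \(c_{d,\Theta}\) and \(2\).

Let \(f\in C_c^\infty((\R^d)^N)\) and \(C_2=4N_0m^{-2N_0}\ge2/m\). Use
Proposition~\ref{prop:tensor} if \(N\ge N_0\) and Lemma~\ref{lem:sweep}
otherwise, and then apply Theorem~\ref{thm:onesite} to each conditional law:
\[
 \Var_\mu(f)\le C_2\sum_i\mu(\Var_if)
 \le C_1C_2\sum_i\mu(|\nabla_if|^2)=C_1C_2\,\mu(|\nabla f|^2).
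\]
Both sides are continuous in the form norm, so the inequality holds on the
whole form domain. This is the lower bound, with
\(c_{d,\Theta}=(C_1C_2)^{-1}\).

For the upper bound, take a unit vector \(e\in\R^d\), and put
\(v=N^{-1/2}(e,\dots,e)\) and \(f(x)=v\cdot x\). The interaction is invariant
under translation along \(v\). Hence the law of \(f\) under \(\mu\) is
proportional to \(\ee^{-t^2}\dd t\), and \(\Var_\mu(f)=\frac12\), whereas
\(|\nabla f|=1\). The function \(f\) belongs to the form domain: if
\(\eta\in C_c^\infty\) equals \(1\) near the origin, then
\(f\,\eta(\cdot/R)\to f\) in the form norm as \(R\to\infty\). So the gap is
at most \(2\).
\end{proof}

\begin{remark}[Constants and symmetry]
The last test function is permutation invariant, so \eqref{eq:gap} also holds
for the gap on symmetric functions. The constant \(c_{d,\Theta}\) can be
computed from the proof in terms of \(d\), \(\Theta\) and \(S_d\). It decays
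very quickly as \(\Theta\) grows, and we obtain no uniform bound when
\(\Theta_N\to\infty\).
\end{remark}

\end{document}
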